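\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{From Taub-Bolt to Taub-NUT via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Hughes' theorem that a compactly supported perturbation of the Taub-Bolt metric forms a Type I Ricci flow singularity modelled on FIK and, after surgery, converges to Taub-NUT. The initial metric is explicit, the singularity is controlled by the scalar maximum principle, and the curvature is shown to blow up only at the bolt.
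\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Ricci flow of a Riemannian metric $g_0$ is the solution of
\[
\partial_t g(t)=-2\Ric(g(t)),\qquad g(0)=g_0 .
\]
It tends to smooth out the metric, but its curvature can become infinite in finite time. One then tries to continue by cutting out the singular region and gluing in a standard piece. This paper concerns one such surgery in dimension four, in which a neighbourhood of the zero section of
\[
M=\mathcal O(-1)\cong\mathbb{CP}^2\setminus\{\mathrm{pt}\}
\]
is replaced by a ball, turning $M$ into $\R^4$. The zero section is called the bolt.

Both manifolds carry $U(2)$-symmetric Ricci flat metrics: Page's Taub-Bolt metric $g_{\mathrm{Bolt}}$ on $M$ \cite{Page}, and the Taub-NUT metrics on $\R^4$. In numerical work of Holzegel, Schmelzer and Warnick \cite{HSW}, a perturbation of Taub-Bolt collapses its bolt in finite time and approaches Taub-NUT after surgery. The natural model for this collapse is FIK, the shrinking K\"ahler Ricci soliton of Feldman, Ilmanen and Knopf \cite{FIK}. Hughes \cite{Hughes} proved that a flow of this kind exists, for a perturbation that is compactly supported but not required to be small. We give a new proof of that result in the following form.

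\begin{theorem}\label{main}
There is a $U(2)$-symmetric Ricci flow with surgery $G(t)$ with the following properties.
\begin{enumerate}[i)]
\item Before surgery, $G(t)$ is a complete flow on $M\times[0,T)$, and $G(0)=g_{\mathrm{Bolt}}$ outside a compact set.
\item The time $T$ is finite, the area of the bolt tends to zero as $t\to T$, and the curvature blows up exactly on the bolt.
\item The singularity is of Type I and is modelled on FIK. That is, for every point $x$ of the bolt and every sequence $\lambda_j\to\infty$, the pointed flows $(M,\lambda_jG(T+t/\lambda_j),x)$ converge to the self-similar flow of FIK.
\item At any time $T'<T$, a surgery inside any given neighbourhood of the bolt turns $(M,G(T'))$ into a complete metric $\tilde G$ on $\R^4$.
\item The Ricci flow of $\tilde G$ is immortal, and converges to a Taub-NUT metric in the pointed Cheeger-Gromov sense as $t\to\infty$.
\end{enumerate}
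\end{theorem}

Part ii) is sharper than the statement in \cite{Hughes}, which allows the curvature to blow up on a tubular neighbourhood of the bolt. As in \cite{Hughes}, part v) comes from checking the hypotheses of Di Giovanni's theorem on the Taub-NUT family \cite{DG}. The difficulty lies in producing the singularity.

Hughes does this with Stolarski's Wa\.zewski box argument \cite{Stol}. This uses the spectral theory of the weighted Lichnerowicz Laplacian, a harmonic map heat flow gauge and a topological selection of the initial metric. More recently, Shin \cite{Shin} and Kim and Ozuch \cite{KO} have shown that FIK singularities on closed manifolds are stable, with no symmetry assumption. Their arguments require control of the gauge, as well as the exact non-negative spectrum of that operator, first found by Naff and Ozuch \cite{NO}. None of these tools is used here.

Our initial metric is Taub-Bolt with its centre replaced by a K\"ahler metric with a very small bolt. K\"ahler flows with this symmetry are known to form FIK singularities \cite{Max}, but our flow ceases to be K\"ahler immediately. The failure is measured by a scale invariant function $\theta$, which equals $1$ for K\"ahler metrics. The main estimate is that, near the bolt,
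\begin{equation}\label{key}
|\theta-1|\le \tfrac1{10}\sqrt b,
\end{equation}
where $b$ is the size of the $U(2)$-orbit. It is proved by using $\sqrt b$ as a barrier. Since $\theta$ stays close to $1$, the area of the bolt decreases at a linear rate, which leads to the Type I bound. Since the right side of \eqref{key} tends to zero under blow up, the singularity model is K\"ahler, and a linear ODE shows that it is FIK.

The closest earlier work is that of Isenberg, Knopf and \v Se\v sum \cite{IKS}. They proposed reaching FIK from non-K\"ahler $U(2)$-symmetric metrics by the maximum principle, and did so conditionally on two conjectures. The function $\theta$ and its evolution equation appear there, as does the evolution of the integral used in Proposition \ref{onlybolt}. From Appleton \cite{App} we take the idea of seeking preserved inequalities among linear combinations of scale invariant quantities, and of bounding the curvature by $Cb^{-2}$. Both papers work with metrics satisfying $\theta\le1$, which fails for Taub-Bolt. The use of pseudolocality to isolate the singular region follows \cite{Stol,Hughes}. What is new is the barrier \eqref{key} and the inequalities that make it work.

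\medskip
Outline of the paper:

\smallskip
Section \ref{metrics} describes $U(2)$-symmetric metrics and the three examples in Theorem \ref{main}.

\smallskip
Section \ref{flow} states the results we quote, derives the evolution equations, and shows that the conditions in Di Giovanni's theorem persist up to the surgery.

\smallskip
Section \ref{barrier} constructs the initial metric and proves \eqref{key} and the curvature bounds.

\smallskip
Section \ref{final} identifies the singularity model and performs the surgery.

\section{The Taub-Bolt, Taub-NUT and FIK metrics}\label{metrics}

\subsection{$U(2)$-symmetric metrics}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left invariant coframe of the unit sphere $S^3$, with $\sigma_3$ dual to the Hopf fibres. We consider metrics
\begin{equation}\label{form}
g=ds^2+b^2(s)(\sigma_1^2+\sigma_2^2)+c^2(s)\sigma_3^2,\qquad s>0 .
\end{equation}
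Such a metric closes up smoothly on $M$, with the bolt at $s=0$, if $b$ extends to a smooth even function with $b(0)>0$ and $c$ extends to a smooth odd function with $c_s(0)=1$. The bolt then has area $\pi b^2(0)$. The metric closes up on $\R^4$ if $b$ and $c$ are both odd with derivative $1$ at $s=0$. Set
\[
u=\frac cb,\qquad \theta=\frac{bb_s}{c},\qquad P=\frac{c_s}{c},\qquad Q=\frac{b_s}{b},
\]
so that
\begin{equation}\label{PQ}
b_s=\theta u,\qquad u_s=u(P-Q),\qquad b^2PQ=\theta c_s,\qquad b^2Q^2=\theta^2u^2 .
\end{equation}
On $M$ the functions $\theta$, $c_s$ and $u^2$ are even in $s$, and hence smooth across the bolt. The metric is K\"ahler for the standard complex structure exactly when $\theta\equiv1$.

Let $e_0=\partial_s,e_1,e_2,e_3$ be the orthonormal frame determined by \eqref{form}. It is parallel along radial geodesics. The sectional curvatures are (see \cite[Section 2.2]{DG})
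\begin{equation}\label{curv}
\begin{gathered}
K_{01}=K_{02}=-\frac{b_{ss}}b,\qquad K_{03}=-\frac{c_{ss}}c,\\
K_{12}=\frac{4-3u^2-b_s^2}{b^2},\qquad K_{13}=K_{23}=\frac{u^2-\theta c_s}{b^2}.
\end{gathered}
\end{equation}
The only other non-zero components of $\Rm$ have four distinct indices, and are constant multiples of $(c_s-ub_s)/b^2$. The Ricci tensor is diagonal. Substituting $b_s=\theta u$ in \eqref{curv} gives
\begin{equation}\label{ric}
b^2\Ric_{11}=4-2u^2-2\theta c_s-c\theta_s,\qquad
b^2(\Ric_{33}-\Ric_{00})=2c\theta_s+2(1-\theta^2)u^2 .
\end{equation}

\subsection{Taub-Bolt and Taub-NUT}
The Taub-Bolt metric is
\[
g_{\mathrm{Bolt}}=\frac{(y+1)(y+3)}{y(y+\frac32)}dy^2+4(y+1)(y+3)(\sigma_1^2+\sigma_2^2)+\frac{16y(y+\frac32)}{(y+1)(y+3)}\sigma_3^2,\qquad y>0 .
\]
Let $b_B,c_B$ be its coefficients as functions of arclength. They are increasing, and satisfy $c_B\le b_B$, $b_B\ge\sqrt{12}$ and $c_B\to4$. Moreover $b_B$ grows linearly, $|\Rm|=O(s^{-3})$, and the injectivity radius is positive.

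The Taub-NUT metrics on $\R^4$ are, for $n>0$,
\[
g_{\mathrm{NUT},n}=\frac{y+2n}{y}dy^2+4y(y+2n)(\sigma_1^2+\sigma_2^2)+\frac{16n^2y}{y+2n}\sigma_3^2,\qquad y>0 .
\]

\subsection{FIK}
Normalised so that $\Ric+\nabla^2f=\frac12g$, the FIK soliton on $M$ is
\[
g_{\mathrm{FIK}}=\frac{dz^2}{\psi}+4z(\sigma_1^2+\sigma_2^2)+4\psi\,\sigma_3^2,\qquad
\psi(z)=\frac{(z-1)(z+\sqrt2-1)}{\sqrt2\,z},\qquad z>1 .
\]
The next lemma is a special case of the ODE analysis in \cite{FIK}. We include the proof.

\begin{lemma}\label{unique}
Let $g$ be a metric \eqref{form} on $M$ with $\theta\equiv1$, $c\le b$ and $b\to\infty$ as $s\to\infty$. If $\Ric+\nabla^2f=\frac12g$ for some function $f$, then $g$ is isometric to $g_{\mathrm{FIK}}$.
\end{lemma}

\begin{proof}
Averaging over $U(2)$, we may assume $f=f(s)$. By \eqref{ric} we have $\Ric_{00}=\Ric_{33}$, so $f_{ss}=f_sc_s/c$. Hence $f_s=\mu c/2$ for a constant $\mu$.

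Use $z=b^2/4$ as a coordinate and put $\psi=c^2/4$. Since $bb_s=c$, we have $ds=dz/\sqrt\psi$, $c_s=\psi'$ and $u^2=\psi/z$. By \eqref{ric}, the equation $\Ric_{11}+f_sb_s/b=\frac12$ becomes
\[
\psi'+\frac\psi z-\mu\psi=2-z .
\]
At the bolt $\psi=0$ and $\psi'=1$, so $z=1$ there. Therefore
\[
ze^{-\mu z}\psi(z)=\int_1^zw(2-w)e^{-\mu w}\,dw .
\]
The left side lies between $0$ and $z^2e^{-\mu z}$. If $\mu\le0$, the right side tends to $-\infty$, which is impossible. So $\mu>0$, and letting $z\to\infty$ gives $e^{-\mu}(\mu^{-1}-2\mu^{-3})=0$. Thus $\mu=\sqrt2$, and the integral gives the function $\psi$ of $g_{\mathrm{FIK}}$.
\end{proof}

\section{Ricci flow in $G_{AF}$}\label{flow}

\subsection{General results}
A complete metric of bounded curvature has a unique maximal complete Ricci flow whose curvature is bounded on compact time intervals. If the maximal time $T$ is finite, the curvature is unbounded as $t\to T$ \cite{Shi,CZ}. All flows below are of this kind. We use three further general results.

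\begin{theorem}[Shi's estimates \cite{Shi}, {\cite[Section 13]{Ham}}]\label{shi}
If $|\Rm|\le K$ on $B_{g(0)}(x,\rho)\times[0,t]$, then $|\nabla\Rm|(x,t)\le CK(\rho^{-2}+t^{-1}+K)^{1/2}$. If $|\Rm|\le K$ everywhere on $[0,1/K]$, then $|\nabla^k\Rm|\le C_kK^{1+k/2}$ at time $1/K$. The constants depend only on $k$ and the dimension.
\end{theorem}

\begin{theorem}[Pseudolocality, in the form of Lu \cite{Lu}]\label{lu}
For each $v>0$ there is $\epsilon>0$ with the following property. Suppose that a four dimensional Ricci flow satisfies, at time $0$,
\[
|\Rm|\le\rho^{-2}\ \text{ on }B(x,\rho),\qquad \mathrm{Vol}\,B(x,\rho)\ge v\rho^4 .
\]
Then $|\Rm|(x,t)\le(\epsilon\rho)^{-2}$ for all $t\le(\epsilon\rho)^2$ at which the flow is defined.
\end{theorem}

\begin{theorem}[Naber \cite{Naber}; Enders, M\"uller and Topping {\cite[Theorem 1.1]{EMT}}]\label{emt}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow with $|\Rm|\le C/(T-t)$, and let $x$ be a point with $\liminf_{t\to T}(T-t)|\Rm|(x,t)>0$. For any $\lambda_j\to\infty$, a subsequence of the flows $\lambda_jg(T+t/\lambda_j)$, based at $x$, converges smoothly to the self-similar flow of a complete gradient shrinking soliton. The slice $t=-1$ of the limit satisfies $\Ric+\nabla^2f=\frac12g$ for some $f$.
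\end{theorem}

\subsection{Convergence to Taub-NUT}

\begin{definition}[\cite{DG,Hughes}]
For $X=\R^4$ or $M$, let $G_{AF,X}$ be the class of complete metrics \eqref{form} on $X$ with $u\le1$, $b_s\ge0$, $c_s\ge0$ and $\sup s^{2+\epsilon}|\Rm|<\infty$ for some $\epsilon>0$. The mass of such a metric is $\lim_{s\to\infty}1/c$.
\end{definition}

Both $g_{\mathrm{Bolt}}$ and $g_{\mathrm{NUT},1}$ have mass $\frac14$.

\begin{theorem}[Di Giovanni {\cite[Theorem 1 and Section 3]{DG}}]\label{dg}
The Ricci flow of a metric in $G_{AF,\R^4}$ of mass $m>0$ is immortal and stays in $G_{AF,\R^4}$. As $t\to\infty$ it converges in the pointed Cheeger-Gromov sense to the Taub-NUT metric of mass $m$.
\end{theorem}

\subsection{Evolution equations}
The Ricci flow preserves the form \eqref{form}, with $s=s(r,t)$ for a fixed radial coordinate $r$ (see \cite{App}). Time derivatives are taken at fixed $r$, so that
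\begin{equation}\label{basic}
\partial_t\log b=-\Ric_{11},\qquad \partial_t\log c=-\Ric_{33},\qquad \partial_t\,ds=-\Ric_{00}\,ds,
\end{equation}
and $[\partial_t,\partial_s]=\Ric_{00}\,\partial_s$. On symmetric functions the heat operator is
\[
\Box=\partial_t-\Delta=\partial_t-\partial_s^2-(P+2Q)\partial_s .
\]
Inserting \eqref{curv} in \eqref{basic}, and then differentiating in $s$, gives the standard equations
\begin{gather}
\Box\log b=\frac{2u^2-4}{b^2},\qquad \Box\log u=\frac{4(1-u^2)}{b^2},\label{logs}\\
(\Box+2Q\partial_s)b_s=-P^2b_s+\frac{(4-6u^2-b_s^2)b_s+4uc_s}{b^2},\label{bs}\\
(\Box+2P\partial_s)c_s=\frac{8u^3b_s-(6u^2+2b_s^2)c_s}{b^2}.\label{cs}
\end{gather}
The barrier argument rests on the following three identities.

\begin{lemma}\label{identities}
Set
\[
\cL=\Box+2P\partial_s,\qquad \cN=\Box+(4Q-2P)\partial_s,\qquad V=\frac{2(\theta+1)(2c_s-\theta u^2)}{b^2}.
\]
Then, for any constant $\beta$,
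\begin{align}
b^2u^{-2}\cL(c_s+\beta u^2)&=8\beta-(6-4\beta\theta+2\theta^2)c_s+(8\theta-8\beta-4\beta\theta^2)u^2,\label{I1}\\
(\cN+V)(\theta-1)&=0,\label{I2}\\
b^{3/2}(\cN+V)\sqrt b&=(3\theta+4)c_s-2-\left(\tfrac14\theta^2+2\theta-1\right)u^2.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{PQ}, \eqref{logs} and the chain rule $\Box h^k=h^k\big(k\Box\log h-k^2(\log h)_s^2\big)$. First,
\[
b^2u^{-2}\cL u^2=8(1-u^2)+4b^2Q(P-Q)=8(1-u^2)+4\theta c_s-4\theta^2u^2,
\]
while \eqref{cs} says that $b^2u^{-2}\cL c_s=8\theta u^2-(6+2\theta^2)c_s$. This proves \eqref{I1}.

Next,
\begin{gather*}
(\Box+2Q\partial_s)u=u\Big(\frac{4(1-u^2)}{b^2}-P^2+4PQ-3Q^2\Big),\\
(\Box+2Q\partial_s)(\theta u)=u\,\cN\theta+\theta(\Box+2Q\partial_s)u .
\end{gather*}
Compare this with \eqref{bs}, recalling that $b_s=\theta u$. The terms in $P^2$ cancel, leaving
\begin{align*}
b^2\cN\theta&=\theta(4-6u^2-\theta^2u^2)+4c_s-\theta(4-4u^2+4\theta c_s-3\theta^2u^2)\\
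&=-2(\theta^2-1)(2c_s-\theta u^2).
\end{align*}
This is \eqref{I2}. Finally,
\[
b^{3/2}\cN\sqrt b=u^2-2+b^2\left(-\tfrac14Q^2+2Q^2-PQ\right)=u^2-2+\tfrac74\theta^2u^2-\theta c_s,
\]
and adding $b^2V$ gives \eqref{I3}.
\end{proof}

\subsection{Preservation of $G_{AF,M}$}
The following is known \cite{App,DG,Hughes}. In the case we need, it has a short proof.

\begin{lemma}\label{preserved}
Let $g(0)\in G_{AF,M}$ be equal to $g_{\mathrm{Bolt}}$ outside a compact set. Then its Ricci flow stays in $G_{AF,M}$ and has mass $\frac14$.
\end{lemma}

\begin{proof}
Fix a compact time interval, on which the constants $C$ may depend. The metrics are uniformly equivalent there, so $b$ is comparable to $1+s$, and $c$ and $u$ are bounded. Since $K_{12}$ and $K_{13}$ are bounded, so are $Q$ and $PQ$. By \eqref{logs}, the proper function $h=e^{\Lambda t}b$ therefore satisfies
\begin{equation}\label{h}
\Box h,\quad(\Box+2Q\partial_s)h,\quad(\Box+2P\partial_s)h\ \ge\ (\Lambda-C)h .
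\end{equation}
Taking $\Lambda$ large shows that the maximum principle holds for bounded functions.

By \eqref{logs} we have $\Box u^2\le8u^2(1-u^2)/b^2$, so $u\le1$ is preserved. Also $\Box|\Rm|^2\le C|\Rm|^2$ and $\Box b^{-6}\ge-Cb^{-6}$, so $|\Rm|\le Cb^{-3}$. This is the required decay, and by \eqref{basic} it keeps $\lim_{s\to\infty}c$ constant. It also shows that $b_s$ is bounded, by the formula for $K_{12}$, and that $c_s$ is bounded, by integrating $c_{ss}=-K_{03}c$.

Suppose that, for some $\delta>0$, the function $\min(b_s,c_s)+\delta h$ vanishes for a first time. This happens off the bolt, because $b_s=0$ and $c_s=1$ on it. At such a point one of $b_s,c_s$ equals $-\delta h$ and the other is at least $-\delta h$. So the right side of the corresponding equation, \eqref{bs} or \eqref{cs}, is at least $-C\delta h$. For large $\Lambda$, independent of $\delta$, this and \eqref{h} contradict the first vanishing. Letting $\delta\to0$ gives $b_s,c_s\ge0$.
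\end{proof}

\subsection{Restatement of Theorem \ref{main}}
We will prove the following more precise version, which also recovers the refinement given in \cite{Hughes}. Any other positive mass is obtained from it by rescaling.

\begin{theorem}\label{main2}
There is a flow as in Theorem \ref{main} which lies in $G_{AF,M}$ before the surgery, lies in $G_{AF,\R^4}$ after it, and converges to the Taub-NUT metric with the same mass $\frac14$ as $G(0)$.
\end{theorem}

\section{The barrier argument}\label{barrier}

\subsection{Construction of $G(0)$}
Choose $R\ge2$ with $c_B(R)\ge3$. Choose smooth non-decreasing functions $\eta\colon[0,\infty)\to[0,3]$ and $\chi\colon[0,\infty)\to[0,1]$ such that $\eta(r)=r$ for $r\le2$, $\chi=0$ on $[0,R]$, and $\chi=1$ on $[R+1,\infty)$. For $a\in(0,1]$, define
\[
G(0)=dr^2+b^2(\sigma_1^2+\sigma_2^2)+c^2\sigma_3^2,\qquad
\begin{cases}
b=(1-\chi)\sqrt{\eta^2+a}+\chi\, b_B(r),\\
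c=(1-\chi)\eta+\chi\, c_B(r).
\end{cases}
\]
For $r\le2$ we have $b^2=r^2+a$ and $c=r$. This is the Burns metric, which is smooth on $M$ and has $\theta=c_s=1$. For $r\ge R+1$ we have $G(0)=g_{\mathrm{Bolt}}$.

Clearly $c\le b$. On $[R,\infty)$ we have $\sqrt{\eta^2+a}\le\sqrt{10}\le b_B$ and $\eta\le3\le c_B$, so $b$ and $c$ are non-decreasing. Thus $G(0)\in G_{AF,M}$.

Let $G(t)$, $t\in[0,T)$, be the maximal Ricci flow of $G(0)$. By Lemma \ref{preserved} it stays in $G_{AF,M}$, and we use $u\le1$ and $b_s\ge0$ without further comment. From now on $b$ and $c$ are written as functions of $(r,t)$, and $D$ denotes the compact region $\{r\le1\}$.

\subsection{Control away from the bolt}

\begin{lemma}\label{outside}
If $a$ is small enough, then for $t<\min(T,a)$ the curvature is uniformly bounded on $\{r\ge\frac12\}$, and at $r=1$ we have
\[
\tfrac12\le b\le2,\qquad u^2\ge\tfrac12,\qquad |c_s-1|\le\tfrac14,\qquad |\theta-1|\le\tfrac1{10}\sqrt b .
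\]
\end{lemma}

\begin{proof}
On $\{r\ge\frac14\}$ the initial metric depends smoothly on $a\in[0,1]$, and it is Taub-Bolt outside a fixed compact set. So Theorem \ref{lu} applies at every point of $\{r\ge\frac12\}$, with $\rho$ and $v$ independent of the point and of $a$. For $a\le(\epsilon\rho)^2$ this gives a curvature bound independent of $a$.

Theorem \ref{shi} then gives $|\nabla\Rm|\le Ct^{-1/2}$ at $r=1$, with $C$ independent of $a$. By \eqref{basic},
\[
\partial_tQ=\Ric_{00}Q-\partial_s\Ric_{11},\qquad \partial_tP=\Ric_{00}P-\partial_s\Ric_{33}.
\]
At $r=1$ the functions $b,c,P,Q$ are initially $1+O(a)$. Integrating these equations and \eqref{basic} shows that they remain $1+O(\sqrt a)$. The same then holds for $u=c/b$, $c_s=cP$ and $\theta=b^2Q/c$.
\end{proof}

We now fix such an $a$. Constants below may depend on it.

\subsection{The main estimate}

\begin{proposition}\label{mainest}
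We have $T<a$. On $D\times[0,T)$ we have $b\le2$ and
\begin{equation}\label{est}
\max\left(\tfrac12,\,1-\tfrac34u^2\right)\le c_s\le1+u^2,\qquad |\theta-1|\le\tfrac1{10}\sqrt b<\tfrac15 .
\end{equation}
At the bolt, $-\frac{24}5\le\partial_tb^2\le-\frac{16}5$.
\end{proposition}

\begin{proof}
Let $t_1<\min(T,a)$ be such that $\frac45\le\theta\le\frac65$ on $D\times[0,t_1]$. We prove \eqref{est} on this set. Note that $b\le b(1,t)\le2$ there.

The three inequalities for $c_s$ hold at $t=0$ and on the bolt, where $c_s=1$. They hold at $r=1$ by Lemma \ref{outside}. By the maximum principle, it is enough to check the sign of \eqref{I1} at points with $0<r<1$ where one of them fails. We treat them in turn.
\begin{enumerate}[i)]
\item Take $\beta=\frac34$. Where $c_s+\frac34u^2<1$, the right side of \eqref{I1} exceeds
\[
\theta(3-2\theta)+\tfrac14(23\theta-6-6\theta^2)u^2>0 .
\]
Hence $c_s+\frac34u^2\ge1$.
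\item Take $\beta=0$. Where $c_s<\frac12$, we have $u^2>\frac23$ by i). So the right side of \eqref{I1} exceeds
\[
\tfrac{16}3\theta-3-\theta^2>0 .
\]
Hence $c_s\ge\frac12$.
\item Take $\beta=-1$. Where $c_s-u^2>1$, we have $c_s>2u^2$. So the right side of \eqref{I1} is less than $-8-4u^2$. Hence $c_s-u^2\le1$.
\end{enumerate}

Inserting $c_s\ge\frac12$ and $u\le1$ in \eqref{I3} now gives
\[
b^{3/2}(\cN+V)\sqrt b\ \ge\ 1-\tfrac12\theta-\tfrac14\theta^2\ \ge\ \tfrac1{25}.
\]
Let $k$ be the maximum of $|\theta-1|/\sqrt b$ on $D\times[0,t_1]$, and suppose that $k>\frac1{10}$. Since $\theta=1$ initially, Lemma \ref{outside} shows that the maximum is attained at a point with $t>0$ and $r<1$. For one choice of sign, the non-negative function $h=k\sqrt b\pm(\theta-1)$ vanishes at this point, so $(\cN+V)h\le0$ there. This is true even if the point is on the bolt, where $\cN h=h_t-4h_{ss}$ because $h$ is even in $s$. But \eqref{I2} gives
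\[
(\cN+V)h=k(\cN+V)\sqrt b>0,
\]
a contradiction. This proves \eqref{est} up to time $t_1$.

Since \eqref{est} strictly improves the assumption on $\theta$, it holds for all $t<\min(T,a)$ by continuity. At the bolt, \eqref{ric} and \eqref{basic} give
\[
\partial_tb^2=4\theta-8\in\left[-\tfrac{24}5,-\tfrac{16}5\right].
\]
As $b^2(0,0)=a$ and $b$ stays positive, $\min(T,a)\le\frac5{16}a$. Hence $T<a$.
\end{proof}

\subsection{Curvature bounds}
The next proof interpolates between \eqref{est} and Shi's estimate.

\begin{proposition}\label{curvbound}
There is $C$ such that $b^2|\Rm|\le C$ on $D\times[0,T)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are points $(x,t)$ with $t\ge T/2$ at which
\[
N:=b^2|\Rm|(x,t)=\max_{D\times[0,t]}b^2|\Rm|
\]
is as large as we like. Put $b_0=b(x,t)\le2$ and $\rho=b_0/\sqrt N$, so that $|\Rm|(x,t)=\rho^{-2}$. By Lemma \ref{outside}, for large $N$ we have $r(x)<\frac12$, and the ball $B=B_{G(t)}(x,\rho)$ lies in $D$.

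On $D\times[0,t]$ we have $|\nabla b|=\theta u\le\frac65$ and $|\partial_tb^2|\le CN$, with $C$ universal. So there is a universal $\delta_0>0$ such that, for large $N$, we have $b\ge b_0/2$ on $B\times[t-\delta_0\rho^2,t]$. Hence $|\Rm|\le4\rho^{-2}$ on this set, and Theorem \ref{shi} gives
\[
|\nabla\Rm|\le C\rho^{-3}\quad\text{on }B_{G(t)}(x,\rho/2)\text{ at time }t .
\]

By \eqref{curv} and \eqref{est}, all components of $\Rm$ other than $K_{01}=K_{02}$ and $K_{03}$ are $O(b^{-2})$. At $(x,t)$ this is $O(N^{-1}\rho^{-2})$. Consequently, for a universal $\delta>0$, one of $K_{01},K_{03}$ has a fixed sign and absolute value at least $\delta\rho^{-2}$ on the radial segment
\[
I=[s_0,s_1],\qquad s_0=s(x,t),\qquad s_1=s_0+\delta\rho .
\]
On $I$ we have $b\ge b_0$. We also have $s/2\le c\le2s$, since $\frac12\le c_s\le2$.

If the component is $K_{01}$, then
\[
\tfrac65\ge|b_s(s_1)-b_s(s_0)|=\int_Ib\,|K_{01}|\,ds\ge\frac{\delta^2b_0}{\rho}=\delta^2\sqrt N .
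\]
If it is $K_{03}$, we use that $|c_s-1|\le u^2\le u\le2s_1/b_0$ on $I$, so that
\[
\frac{4s_1}{b_0}\ge|c_s(s_1)-c_s(s_0)|=\int_Ic\,|K_{03}|\,ds\ge\frac{\delta^2s_1}{4\rho}=\frac{\delta^2s_1\sqrt N}{4b_0}.
\]
In both cases $N$ is bounded, a contradiction.
\end{proof}

\begin{corollary}\label{typeI}
We have
\[
\tfrac{16}5(T-t)\le b^2(0,t)\le\tfrac{24}5(T-t),\qquad \sup_M|\Rm|\le\frac C{T-t}.
\]
On the bolt, $K_{12}\ge\frac56(T-t)^{-1}$.
\end{corollary}

\begin{proof}
By Lemma \ref{outside} and Proposition \ref{curvbound}, $\sup_M|\Rm|\le C/b^2(0,t)$. Since $T$ is finite, the curvature is unbounded, so the decreasing function $b(0,t)$ tends to $0$. Integrate the bounds on $\partial_tb^2$ from $t$ to $T$, and note that $K_{12}=4/b^2$ on the bolt.
\end{proof}

\begin{proposition}\label{onlybolt}
For every $r_0\in(0,1)$, the curvature is bounded on $\{r\ge r_0\}\times[0,T)$.
\end{proposition}

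\begin{proof}
Let $\ell(t)=\int ds/c$, integrated from $r=r_0$ to $r=1$. By \eqref{basic} and \eqref{ric},
\[
\ell'=\int\Big(\frac{2\theta_s}{b^2}+\frac{2(1-\theta^2)c}{b^4}\Big)ds
=\Big[\frac{2(\theta-1)}{b^2}\Big]_{r=r_0}^{r=1}+\int\frac{2(\theta-1)^2}{\theta b^3}\,db .
\]
Here we integrated by parts and used $c\,ds=b\,db/\theta$. By \eqref{est} and Corollary \ref{typeI},
\[
\ell'\le Cb(0,t)^{-3/2}\le C(T-t)^{-3/4},
\]
so $\ell$ is bounded on $[0,T)$. Since $(\log c)_s\le2/c$ on $D$, we obtain
\[
b(r_0,t)\ge c(r_0,t)\ge c(1,t)e^{-2\ell(t)},
\]
which has a positive lower bound by Lemma \ref{outside}. Proposition \ref{curvbound} and Lemma \ref{outside} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{final}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Part i) holds by construction, and $G(t)\in G_{AF,M}$ has mass $\frac14$ by Lemma \ref{preserved}. Part ii) and the Type I bound follow from Corollary \ref{typeI} and Proposition \ref{onlybolt}.

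\smallskip
\emph{The singularity model.} Let $x$ be on the bolt, let $\lambda_j\to\infty$, and put $t_j=T-1/\lambda_j$. By Corollary \ref{typeI} and Theorem \ref{emt}, after passing to a subsequence the rescaled flows converge to a gradient shrinker. Its slice $t=-1$ is the pointed limit of $(M,\lambda_jG(t_j),x)$, which we now compute.

Write $\lambda_jG(t_j)$ in the form \eqref{form}, and extend its coefficients $b_j,c_j$ to $\R$ as even and odd functions of arclength. They solve
\begin{gather*}
b_j''=-K_{01}b_j,\qquad c_j''=-K_{03}c_j,\\
b_j^2(0)\in\left[\tfrac{16}5,\tfrac{24}5\right],\qquad b_j'(0)=c_j(0)=0,\qquad c_j'(0)=1 .
\end{gather*}
By the Type I bound and Theorem \ref{shi}, the rescaled curvatures and all their derivatives are bounded uniformly in $j$. So a further subsequence of $(b_j,c_j)$ converges in $C^\infty_{loc}(\R)$.

The distance from the bolt to $\{r=1\}$ is bounded below before rescaling, by Lemma \ref{outside}. Hence, on any bounded interval of $s\ge0$, the estimates \eqref{est} give for large $j$
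\[
\tfrac12s\le c_j\le b_j,\qquad |\theta_j-1|\le\tfrac1{10}\lambda_j^{-1/4}\sqrt{b_j}.
\]
The limiting coefficients therefore define a complete metric \eqref{form} on $M$ with $\theta\equiv1$, $c\le b$ and $b\to\infty$. The metrics $\lambda_jG(t_j)$, pulled back by the normal exponential maps of the bolt, converge to it smoothly on compact sets. By uniqueness of pointed limits it is the shrinker above, and by Lemma \ref{unique} it is FIK.

Every subsequence of $(\lambda_j)$ thus has a further subsequence along which the limit is FIK. This proves iii).

\smallskip
\emph{The surgery.} Fix $T'<T$, write $G(T')$ in the form \eqref{form}, and let $\bar s>0$ be arbitrary. Let $\zeta(s)$ be a smooth non-decreasing function which equals $0$ near $s=0$ and equals $1$ for $s\ge\bar s$. Define
\[
\tilde G=ds^2+\tilde b^2(\sigma_1^2+\sigma_2^2)+c^2\sigma_3^2,\qquad \tilde b=(1-\zeta)c+\zeta b .
\]
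Near $s=0$ we have $\tilde b=c$, which is odd with derivative $1$ at $0$. So $\tilde G$ is a smooth complete metric on $\R^4$, and it agrees with $G(T')$ for $s\ge\bar s$. This proves iv).

Finally, $c\le\tilde b$ and
\[
\tilde b_s=(1-\zeta)c_s+\zeta b_s+\zeta_s(b-c)\ge0 .
\]
The curvature decay and the mass are unchanged by the surgery. Hence $\tilde G\in G_{AF,\R^4}$ has mass $\frac14$, and Theorem \ref{dg} gives v) with limit $g_{\mathrm{NUT},1}$.
\end{proof}

\end{document}
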